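\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
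\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Self-interacting diffusions with distributional kernels]{Strong solutions for fractional self-interacting diffusions with distributional kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the polymer equation $\mathrm dX_t=\int_0^tb(X_t-X_s)\dd s\dd t+\mathrm dB_t$ for distributional kernels $b$, in every dimension and for fractional Brownian noise of every Hurst index $H$. In the class of finite energy solutions, local strong existence and pathwise uniqueness hold for $b\in\cC^\alpha$ with $\alpha>1-1/H$, and existence can fail for every $\alpha<1-1/H$. The noise thus gains twice as many derivatives as it does for drifts without memory. Solutions are global if moreover $\alpha>-1/(2H)$, which is automatic for $H\ge1/2$. A version on the $L^p$ Besov scale constructs, up to a possible explosion time, the self-repelling polymer with Dirac potential for $H<\min\{\frac2{d+4},\frac3{2d+4}\}$.
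\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A particle that is steered by its own history can be described by an equation of the form
\begin{equation}\label{eq:main}
\mathrm dX_t=\Big(\int_0^tb(X_t-X_s)\dd s\Big)\dd t+\mathrm dB_t,\qquad X_0=0\in\RR^d.
\end{equation}
For a Brownian motion $B$, this is the polymer equation of Durrett and Rogers \cite{DR}. If $b$ is Lipschitz, it is solved path by path by Picard iteration. The kernels that motivated the model, however, are not even functions. Amit, Parisi and Peliti \cite{APP} proposed $b=-\nabla\delta$, which pushes the particle down the gradient of its own local time. Norris, Rogers and Williams \cite{NRW} constructed weak solutions of a one-dimensional variant whose drift depends on the local time itself. Most rigorous work replaces $\delta$ by a smooth function, see for instance \cite{TTV}. Variants driven by fractional Brownian motion have recently been studied in physics, at the mean-field level, as myopic self-avoiding fractional Brownian motion \cite{BJMV}.

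\bigskip

For equations without memory, singular drifts are well understood. Let $B$ have Hurst index $H\in(0,1)$. Then $\mathrm dX_t=b(X_t)\dd t+\mathrm dB_t$ is strongly well posed for $b$ in the H\"older--Besov space $\cC^\alpha$ provided that
\begin{equation}\label{eq:classical}
\alpha>1-\frac1{2H},
\end{equation}
see \cite{CG,GG}. For time-dependent drifts and $H\geq1/2$ this threshold cannot be lowered \cite{HR}. The theory extends to integrable drifts \cite{BLM,BLMa}, to drifts depending on the law \cite{GHM} and to regular path-dependent perturbations \cite{GM}.

It does not cover \eqref{eq:main}. Treating the memory as a given drift in $\cC^\alpha$ can at best reproduce \eqref{eq:classical}. The memory is smoother than $b$, but this smoothness is random and is produced by the very path that one is trying to construct. Giles and Gr\"afner \cite{GiGr}, whose work is the closest to ours, explain that such a decoupling does not reach the Dirac interaction. Using energy solutions instead, they construct the law of the polymer for $H=1/2$, $d=1$ and a class of positive definite potentials including $\delta$. Their method needs a Markov structure and a random initial environment, absolutely continuous with respect to an invariant Gaussian measure. It does not yield strong solutions, and it excludes the empty environment of \eqref{eq:main}. To our knowledge, no solution theory is available for distributional kernels when $H\ne1/2$, and no theory of strong solutions for general distributional kernels is available for any $H$.

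\bigskip

This paper provides such a theory, for all $d$ and $H$ and without any sign condition on $b$. We work with solutions of finite energy, meaning that $X-B$ is a Cameron--Martin path. In this class we find the threshold
\begin{equation}\label{eq:new}
\alpha>1-\frac1H.
\end{equation}
More precisely:
\begin{itemize}
\item Under \eqref{eq:new}, and under a more general condition on the $L^p$ Besov scale, there is a pathwise unique strong solution up to a positive explosion time. It is the limit of the solutions with mollified kernels (Theorem \ref{thm:main}).
\item There is no explosion if in addition $\alpha>-1/(2H)$ (Theorem \ref{thm:global}). For $H\ge1/2$ this is the whole range \eqref{eq:new}.
\item For every $\alpha<1-1/H$ there is a kernel in $\cC^\alpha$ without any finite energy solution (Theorem \ref{thm:sharp}).
\end{itemize}
In particular, distributional kernels are admissible for every $H<1$, although \eqref{eq:classical} asks for H\"older continuity when $H\geq 1/2$. For $b=-\nabla\delta$ we obtain local strong solutions when $H<2/5$, $1/3$ and $2/7$ in dimensions one, two and three. The Brownian Dirac polymer of \cite{GiGr} lies outside our range.

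\subsection*{Sketch of main ideas}
The drift in \eqref{eq:main} is built from the two-parameter field $(r,s)\mapsto B_r-B_s$. Away from the diagonal this field is unpredictable twice over: in $r$ given the past, and in $s$ given the future increments. The part of $b$ at frequency $N$ therefore decorrelates on the time scale $N^{-1/H}$ in each variable, and each time integral gains a factor $N^{-1/(2H)}$. That two time parameters give two gains is familiar from self-intersection local times \cite{Rosen} and from equations in the plane \cite{BHR}. We record it as a Hilbert--Schmidt bound, so that second moments suffice.

To compare the drifts along two paths $x,y$ at distance $\delta$, we split $b$ at frequency $1/\delta$. Low frequencies are expanded in a Taylor series around $x$. High frequencies are estimated along each path separately. The result is a Lipschitz bound with constant $\Xi(x)+\Xi(y)$, where $\Xi$ is finite for almost every fractional Brownian path. This is a path space analogue of the maximal function inequality used for ODEs by Crippa and De Lellis \cite{CDL}. As in \cite{Davie,CG}, Girsanov's theorem shows that solutions are typical paths of the noise. The map sending a solution to its driving noise is then injective, and its inverse is the strong solution.

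\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects notation and defines solutions. Section \ref{sec:two} contains the two-parameter estimates, from which Section \ref{sec:path} derives a deterministic stability lemma. Strong solutions are constructed in Section \ref{sec:strong}. Section \ref{sec:global} treats non-explosion and the optimality of \eqref{eq:new}, and Section \ref{sec:appl} gives examples.

\section{Preliminaries on Sobolev norms and fractional noise}\label{sec:prelim}

\subsection{Notation}
We fix $T>0$, $d\ge1$ and $H\in(0,1)$. Constants in $\lesssim$ may depend on these and on the exponents in use, but not on frequencies, multi-indices, times or paths.
\begin{itemize}
\item $\cX$ is the space of continuous paths $x:[0,T]\to\RR^d$ with $x_0=0$, and $\bP$ is the law on $\cX$ of fractional Brownian motion (fBm) of index $H$.
\item $N$ runs through $1,2,4,\dots$, and $\tau=\tau_N:=N^{-1/H}$.
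\item Let $\varphi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We set $\widehat{b_{\le N}}=\varphi(\cdot/N)\hat b$, $b_1=b_{\le1}$ and $b_N=b_{\le N}-b_{\le N/2}$. For $N\ge2$, the block $b_N$ has spectrum in $\cA_N:=\{N/2\le|\xi|\le2N\}$.
\item We write
\[
\norm b_{\alpha,p}:=\norm{b_1}_{L^\infty}+\sup_{N\ge2}N^\alpha\norm{b_N}_{L^p}.
\]
This is finite on the Besov space $B^\alpha_{p,\infty}$, and for $p=\infty$ it is the norm of $\cC^\alpha$.
\item Bernstein's inequalities \cite[Lemma 2.1]{BCD} read $\norm{\partial^jb_N}_{L^p}\le(C_0N)^{|j|}\norm{b_N}_{L^p}$ for $j\in\mathbb N_0^d$ and $\norm{b_N}_{L^\infty}\lesssim N^{d/p}\norm{b_N}_{L^p}$. In particular the Taylor series of a bounded block converges uniformly for bounded increments.
\item For bounded continuous $f$ and $x\in\cX$, the force and its integral are
\[
\Phi_f(x)_r:=\int_0^rf(x_r-x_s)\dd s,\qquad F_f(x)_t:=\int_0^t\Phi_f(x)_r\dd r .
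\]
\end{itemize}

\subsection{Sobolev norms in time}
Let $\HH^\gamma$ be the Sobolev space on $\RR$ with norm $\norm u_\gamma^2=\int(1+\omega^2)^\gamma|\hat u(\omega)|^2\dd\omega$. Forces are extended by zero outside $[0,T]$. For $0<\gamma<1$,
\begin{equation}\label{eq:diff}
\norm u_\gamma^2\asymp\norm u_{L^2}^2+\int_0^\infty\norm{u_{\cdot+h}-u}_{L^2}^2\,h^{-1-2\gamma}\dd h .
\end{equation}
For a function $k$ of two variables, $\norm k_{\gamma,\gamma}$ is defined in the same way with the weight $(1+\omega^2)^\gamma(1+\omega'^2)^\gamma$. By Plancherel and Cauchy--Schwarz,
\begin{equation}\label{eq:pair}
\Big\lVert\int k(\cdot,s)g(s)\dd s\Big\rVert_{-\gamma}\lesssim\norm k_{-\gamma,-\gamma}\norm g_\gamma .
\end{equation}
Fix $\chi\in C_c^\infty(\RR)$ with $\chi=1$ on $[0,T]$. We use three standard facts.
\begin{itemize}
\item[(S1)] For $|\gamma|<1/2$, multiplication by the indicator of an interval is bounded on $\HH^\gamma$, uniformly in the interval \cite{Str}.
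\item[(S2)] For $1/2<\sigma<1$, the space $\HH^\sigma$ is an algebra of bounded continuous functions, and it acts boundedly by multiplication on $\HH^\gamma$ for $|\gamma|<1/2$. If $z\in\HH^{\sigma-1}$ is supported in $[0,T]$, its primitive satisfies $\norm{\chi\int_0^\cdot z}_\sigma\lesssim\norm z_{\sigma-1}$.
\item[(S3)] For $0<a<a'<1/2$ and an interval $I$, we have $\norm{\one_Iz}_{-a'}\lesssim|I|^{a'-a}\norm z_{-a}$.
\end{itemize}
To see (S3), note that $\norm{\one_Ig}_{L^2}\lesssim|I|^{a'}\norm g_{a'}$ by H\"older's inequality and Sobolev embedding. Interpolating with (S1) gives $\norm{\one_Ig}_a\lesssim|I|^{a'-a}\norm g_{a'}$, which is the dual statement.

\begin{lem}\label{lem:time}
Let $0<|\nu|<1/2$ and $0<\theta\lesssim1$, and let $u$ be a measurable process on $[0,T]$ with $\EE|u_r|^2\lesssim A^2$ for all $r$. Assume that
\begin{itemize}
\item if $\nu<0$, then $\int_0^T|\EE[u_r\cdot u_{r'}]|\dd r'\lesssim A^2\theta$ for all $r$;
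\item if $\nu>0$, then $\EE|u_{r+h}-u_r|^2\lesssim A^2h/\theta$ whenever $0\le h\le\theta$ and $0\le r\le T-h$.
\end{itemize}
Then $\EE\norm u_\nu^2\lesssim A^2\theta^{-2\nu}$.
\end{lem}

\begin{proof}
If $\nu<0$, the function $S(\omega)=\EE|\hat u(\omega)|^2$ satisfies $S\lesssim A^2\theta$ and $\int S\lesssim A^2$. Use the first bound for $|\omega|\le1/\theta$ and the second for $|\omega|>1/\theta$. If $\nu>0$, then $\EE\norm{u_{\cdot+h}-u}_{L^2}^2\lesssim A^2\min\{1,h/\theta\}$, the endpoints of $[0,T]$ contributing $O(A^2h)$. Insert this in \eqref{eq:diff}.
\end{proof}

\subsection{Fractional Brownian motion}
For an fBm $B$, put $\cP_s=\sigma(B_u:u\le s)$ and $\cG_r=\sigma(B_u-B_T:r\le u\le T)$. Let $s<r$, and let $\mathcal D$ be either $\cP_s$ or $\cG_r$. Given $\mathcal D$, the increment $B_r-B_s$ is Gaussian with covariance $v\,\mathrm{Id}$, where $v\gtrsim(r-s)^{2H}$ is deterministic. For $\cP_s$ this is local non-determinism \cite{Pitt}. For $\cG_r$ it follows because $(B_T-B_{T-u})_u$ is again an fBm. Hence, for $\mathcal D$-measurable $z$ and $p\in[2,\infty]$,
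\begin{align}
\EE\big[|f(z+B_r-B_s)|^2\,\big|\,\mathcal D\big]&\lesssim(r-s)^{-2Hd/p}\norm f_{L^p}^2,\label{eq:Lp}\\
\big|\EE\big[f(z+B_r-B_s)\,\big|\,\mathcal D\big]\big|&\lesssim e^{-cN^2(r-s)^{2H}}\norm f_{L^\infty}\quad\text{if $f$ has spectrum in }\cA_N.\label{eq:heat}
\end{align}
The first bound is H\"older's inequality, and the second is the heat estimate \cite[Lemma 2.4]{BCD}.

Recall from \cite{DU} that $B_t=\int_0^tK_H(t,s)\dd W_s$ for a Brownian motion $W$ generating the same filtration. We call $B$ an $(\cF_t)$-fBm if $W$ is an $(\cF_t)$-Brownian motion. The operator $\cK v=\int_0^\cdot K_H(\cdot,s)v_s\dd s$ is an isometry from $L^2([0,T];\RR^d)$ onto the Cameron--Martin space. It is causal in both directions: $\cK v$ vanishes on $[0,t]$ if and only if $v$ does.

If $u\in\HH^{H-1/2}$ is supported in $[0,T]$, then $\int_0^\cdot u$ is a Cameron--Martin path, and
\begin{equation}\label{eq:CM}
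\Big\lVert\cK^{-1}\int_0^\cdot u\Big\rVert_{L^2}^2\lesssim\int|\omega|^{2H-1}|\hat u(\omega)|^2\dd\omega\lesssim\norm u_{H-1/2}^2 .
\end{equation}
The first inequality comes from the spectral representation of $B$. The second uses that $|\hat u|\lesssim\norm u_{H-1/2}$ on $[-1,1]$, since $u$ has compact support.

Finally, let $v$ be progressive with $\int_0^T|v|^2<\infty$ a.s. By Girsanov's theorem and localization, the law of $B+\cK v$ is absolutely continuous with respect to $\bP$. Its relative entropy is at most $\frac12\EE\int_0^T|v|^2$ \cite[Proposition 1]{Lehec}.

\begin{defn}\label{def:sol}
Let $B$ be an $(\cF_t)$-fBm and $\zeta\le T$ a stopping time. A process $X$ is a \emph{finite energy solution} of \eqref{eq:main} on $[0,\zeta]$ if
\begin{itemize}
\item $X=B+\cK v$ on $[0,\zeta]$ for a progressive $v$ with $\int_0^\zeta|v|^2<\infty$ a.s.;
\item $F_{b_{\le n}}(X)\to X-B$ uniformly on $[0,\zeta]$, in probability.
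\end{itemize}
We call $\int_0^t|v|^2$ the energy of $X$ at time $t$, and write $\bar X:=B+\cK(v\one_{[0,\zeta]})$.
\end{defn}

\noindent The process $\bar X$ extends $X$ to $[0,T]$, and its law is absolutely continuous with respect to $\bP$.

\section{Two-parameter estimates for the self-interaction}\label{sec:two}

\subsection{Decorrelation away from the diagonal}
Let $p\in[2,\infty]$ and $\eps\in(0,1/4)$, and set
\[
a:=\tfrac12-2\eps,\qquad\theta:=\max\{T,1\}\,N^\eps\tau,\qquad\Lambda:=N^\eps\max\{1,\tau^{1-2Hd/p}\}.
\]
Then $\tau\le\theta\lesssim1$ and
\begin{equation}\label{eq:Lambda}
\theta^{1-2Hd/p}+\int_{\theta\wedge T}^Th^{-2Hd/p}\dd h\lesssim\Lambda .
\end{equation}
For $f$ at frequency $N$ we split $\Phi_f=\Phi_f^\near+\Phi_f^\far$ according to whether $r-s\le\theta$ or $r-s>\theta$. Thus $\Phi^\far_f(x)_r=\int k_f(x)(r,s)\dd s$, where
\[
k_f(x)(r,s):=f(x_r-x_s)\one_{\{0\le s<r-\theta,\ r\le T\}} .
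\]
For $N=1$ the far part is zero.

\begin{lem}\label{lem:dec}
Let $N\ge2$, and let $f\in L^p$ have spectrum in $\cA_N$. Then
\begin{itemize}
\item[(i)] $\EE\norm{k_f(B)}_{-a,-a}^2\lesssim\theta^{4a}\Lambda\norm f_{L^p}^2$;
\item[(ii)] $\EE[|\Phi_f^\far(B)_r|^2\,|\,\cG_r]\lesssim\theta\Lambda\norm f_{L^p}^2$, and this remains true if $f$ is $\cG_r$-measurable;
\item[(iii)] $|\EE[\Phi_f^\far(B)_r\cdot\Phi_f^\far(B)_{r'}]|\lesssim\theta^2\norm f_{L^p}^2$ if $|r-r'|>\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Write $k=k_f(B)$. We claim that
\begin{equation}\label{eq:cov}
|\EE[k(r,s)\cdot k(r',s')]|\lesssim\theta^2\norm f_{L^p}^2\qquad\text{if }|r-r'|>\theta\text{ or }|s-s'|>\theta .
\end{equation}
If $r'<r-\theta$, then $k(r',s')$ and $B_{r-\theta}-B_s$ are $\cP_{r-\theta}$-measurable. If $s'>s+\theta$, then $k(r',s')$ and $B_r-B_{s+\theta}$ are $\cG_{s+\theta}$-measurable. In both cases \eqref{eq:heat} bounds the left side by
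\[
Ce^{-cN^2\theta^{2H}}\norm f_{L^\infty}^2\lesssim e^{-cN^{2H\eps}}N^{2d/p}\norm f_{L^p}^2 .
\]
By symmetry this proves \eqref{eq:cov}, and (iii) follows by integration.

For (i), let $J\in L^1(\RR)$ be the Bessel kernel with Fourier transform $(1+\omega^2)^{-a}$. It satisfies $0\le J(t)\lesssim|t|^{2a-1}$, and
\[
\norm k_{-a,-a}^2=c\int k(r,s)\cdot k(r',s')\,J(r-r')J(s-s')\dd r\dd s\dd r'\dd s' .
\]
The region covered by \eqref{eq:cov} contributes $O(\theta^2\norm f_{L^p}^2)$ to the expectation. On its complement we use $2|k\cdot k'|\le|k|^2+|k'|^2$ and $\int_{-\theta}^\theta J\lesssim\theta^{2a}$. This gives $C\theta^{4a}\iint\EE|k|^2$, and \eqref{eq:Lp} and \eqref{eq:Lambda} conclude.

For (ii), expand the square and argue in the same way in the variables $s,s'$. Only \eqref{eq:Lp} with $\mathcal D=\cG_r$ and conditioning on $\cG_{s+\theta}\supset\cG_r$ are used. Everything therefore holds conditionally on $\cG_r$.
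\end{proof}

\subsection{The energy of the force}

\begin{defn}\label{def:adm}
Let $p\in[2,\infty]$, $\alpha\in\RR$ and $\beta:=\alpha-d/p$ satisfy
\begin{equation}\label{eq:cond}
\alpha>1-\frac1H,\qquad\beta>1-\frac3{2H}.
\end{equation}
A kernel $b$ is \emph{admissible} if $\norm b_{\alpha,p}<\infty$ and, in case $\beta\le-1/H$, if $b$ is also odd.
\end{defn}

\begin{rem}
For $p=\infty$, admissibility just means that $b\in\cC^\alpha$ with $\alpha>1-1/H$. Oddness only serves to cancel the mean of the force near the diagonal.
\end{rem}

\noindent In the rest of this section and in Sections \ref{sec:path} and \ref{sec:strong}, the kernel $b$ is admissible and $\norm b:=\norm b_{\alpha,p}$. Let
\[
\kappa:=\min\Big\{\alpha-1+\frac1H,\ \beta-1+\frac3{2H},\ \beta+\frac1H\Big\}>0,
\]
where the last entry is omitted if $\beta\le-1/H$. Then
\begin{equation}\label{eq:count}
\tau\Lambda^{1/2}\norm{b_N}_{L^p}\lesssim N^{\eps-1-\kappa}\norm b\quad(N\ge2),\qquad
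\tau^{3/2}\norm{\nabla b_N}_{L^\infty}\lesssim N^{-\kappa}\norm b .
\end{equation}
We fix $\eps<\min\{\kappa H/12,\,H/4,\,1-H\}$, with also $\eps<1/2-H$ if $H<1/2$, and put $\nu:=H-\frac12+\eps$. Then $-a<H-\frac12<\nu<\frac12$, and $\nu<0$ exactly when $H<1/2$. All losses below are at most $N^{6\eps/H}\le N^{\kappa/2}$.

\begin{prop}\label{prop:moments}
For all $N$ and all $j\in\mathbb N_0^d$,
\begin{align}
\big(\EE\norm{k_{\partial^jb_N}(B)}_{-a,-a}^2\big)^{1/2}&\lesssim(C_0N)^{|j|}N^{-1-\kappa/2}\norm b,\label{eq:kernel}\\
\big(\EE\norm{\Phi_{b_N}(B)}_\nu^2\big)^{1/2}&\lesssim N^{-\kappa/2}\norm b .\label{eq:energy}
\end{align}
\end{prop}

\begin{proof}
Since $\theta^{2a}\lesssim N^{\eps+4\eps/H}\tau$, the bound \eqref{eq:kernel} follows from Lemma \ref{lem:dec}(i), Bernstein's inequality and \eqref{eq:count}. We prove \eqref{eq:energy} in three steps.

\medskip\noindent\emph{Step 1: The far part.}
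Let $N\ge2$, $u=\Phi^\far_{b_N}(B)$ and $A=N^\eps(\theta\Lambda)^{1/2}\norm{b_N}_{L^p}$. We check the hypotheses of Lemma \ref{lem:time}. Lemma \ref{lem:dec}(ii) gives $\EE|u_r|^2\lesssim A^2$. Together with (iii), this settles the case $H<1/2$.

For $H\ge1/2$ and $h\le\theta$, put $f=b_N(\cdot+B_{r+h}-B_r)-b_N$. Then
\[
u_{r+h}-u_r=\Phi^\far_f(B)_r+\int_{(r-\theta)_+}^{(r+h-\theta)_+}b_N(B_{r+h}-B_s)\dd s .
\]
The function $f$ is $\cG_r$-measurable, and $\norm f_{L^p}\lesssim N|B_{r+h}-B_r|\norm{b_N}_{L^p}$. We apply Lemma \ref{lem:dec}(ii) to the first term, and \eqref{eq:Lp} and \eqref{eq:Lambda} to the second:
\[
\EE|u_{r+h}-u_r|^2\lesssim\theta\Lambda\norm{b_N}_{L^p}^2\big(N^2h^{2H}+h^2/\theta^2\big)\lesssim A^2h/\theta .
\]
In both cases Lemma \ref{lem:time} and \eqref{eq:count} yield
\[
(\EE\norm u_\nu^2)^{1/2}\lesssim A\theta^{-\nu}=N^\eps\theta^{1-H-\eps}\Lambda^{1/2}\norm{b_N}_{L^p}\lesssim N^{-\kappa/2}\norm b .
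\]

\medskip\noindent\emph{Step 2: The fluctuation of the near part.}
Let $L=\norm{\nabla b_N}_{L^\infty}$ and $A=L\theta^{1+H}$, and now let
\[
u_r=\int_0^{\theta\wedge r}\big(b_N(B_r-B_{r-l})-m(l)\big)\dd l,\qquad m(l):=\EE\,b_N(B_l).
\]
The integrand has $L^2(\PP)$ norm $\lesssim Ll^H$, so $\EE|u_r|^2\lesssim A^2$. For $H\ge1/2$ and $h\le\theta$, the Lipschitz bound on $b_N$ gives
\[
(\EE|u_{r+h}-u_r|^2)^{1/2}\lesssim L\theta h^H+L\theta^Hh\lesssim A(h/\theta)^{1/2}.
\]
For $H<1/2$ we use the Gaussian covariance identity. It shows that if two centred Gaussian vectors $\Delta,\Delta'$ have cross-covariance $\mu\,\mathrm{Id}$, then the covariance of $b_N(\Delta)$ and $b_N(\Delta')$ is $O(L^2|\mu|)$. For increments of length at most $\theta$ ending at times with $|r-r'|\ge2\theta$, we have $|\mu|\lesssim\theta^2|r-r'|^{2H-2}$. Hence
\[
\int_0^T|\EE[u_r\cdot u_{r'}]|\dd r'\lesssim A^2\theta+L^2\theta^4\int_{2\theta}^\infty h^{2H-2}\dd h\lesssim A^2\theta .
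\]
By Lemma \ref{lem:time} and \eqref{eq:count}, $(\EE\norm u_\nu^2)^{1/2}\lesssim L\theta^{3/2-\eps}\lesssim N^{-\kappa/2}\norm b$.

\medskip\noindent\emph{Step 3: The mean of the near part.}
It remains to treat $r\mapsto\one_{[0,T]}(r)\int_0^{\theta\wedge r}m(l)\dd l$. This function vanishes if $b$ is odd. In general its total variation is $\lesssim\theta\norm{b_N}_{L^\infty}$, so its Fourier transform is $O(\theta\norm{b_N}_{L^\infty}(1+|\omega|)^{-1})$. As $\nu<1/2$, its $\HH^\nu$ norm is $\lesssim N^{\eps-1/H-\beta}\norm b$. If $\beta>-1/H$, this is $\lesssim N^{-\kappa/2}\norm b$.
\end{proof}

\section{A pathwise stability lemma}\label{sec:path}

\noindent From now on in this section, the paths are deterministic. Put $a':=\frac12-\eps$ and $\sigma:=1-a'$. By (S2) there is $C_1$ such that every monomial in the components of a function $Z\in\HH^\sigma$ satisfies $\norm{Z^i}_\sigma\le(C_1\norm Z_\sigma)^{|i|}$ for $i\ne0$. Define the Borel function
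\[
\Xi(x):=1+\norm b+\sum_N\norm{\Phi_{b_N}(x)}_\nu+\sum_NN^{1+\kappa/4}\sum_{j\in\mathbb N_0^d}\frac{(2C_1/N)^{|j|}}{j!}\norm{k_{\partial^jb_N}(x)}_{-a,-a}.
\]
By Proposition \ref{prop:moments} it is $\bP$-integrable, so $\cX_b:=\{\Xi<\infty\}$ has full measure. For $x\in\cX_b$ we set
\[
\Phi_b(x):=\sum_N\Phi_{b_N}(x)\in\HH^\nu,\qquad F_b(x):=\int_0^\cdot\Phi_b(x).
\]
Then $F_b(x)$ is the uniform limit of $F_{b_{\le n}}(x)$, and its restriction to $[0,t]$ depends only on that of $x$. For bounded Lipschitz $b$, this agrees with the earlier definition.

\begin{lem}[Stability]\label{lem:stab}
Let $x,y\in\cX_b$ and $t\le T$, and let $e\in\HH^{-a}$ be supported in $[0,T]$. Put $z:=\one_{[0,t]}(\Phi_b(y)-\Phi_b(x)+e)$, and suppose that $y-x=\int_0^\cdot z$ on $[0,t]$. Then
\[
\sup_{[0,t]}|y-x|+\norm z_{-a}\le\exp\big(C(\Xi(x)+\Xi(y))^{1/\eps}\big)\norm e_{-a}.
\]
In particular, if $x-F_b(x)=y-F_b(y)$ on $[0,t]$, then $x=y$ on $[0,t]$.
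\end{lem}

\noindent The proof rests on the following Lipschitz estimate. Its left side is measured in a slightly stronger norm than its right side.

\begin{lem}\label{lem:lip}
Let $x,y\in\cX_b$, and suppose that $y-x=\int_0^\cdot z$ on $[0,t]$, where $z\in\HH^{-a'}$ is supported in $[0,t]$. Then
\[
\norm{\one_{[0,t]}(\Phi_b(y)-\Phi_b(x))}_{-a}\lesssim(\Xi(x)+\Xi(y))\norm z_{-a'} .
\]
\end{lem}

\begin{proof}
Let $Z=\chi\int_0^\cdot z$ and $\delta=\norm Z_\sigma$, so that $\delta\lesssim\norm z_{-a'}$ by (S2). For $0\le s\le r\le t$ we have $y_r-y_s=x_r-x_s+Z_r-Z_s$. It suffices to bound the contribution of each block by $CN^{-\kappa/4}(\Xi(x)+\Xi(y))\delta$.

\medskip\noindent\emph{Step 1: The near part.}
Since $\norm{Z-Z_{\cdot-h}}_{L^2}\lesssim h^\sigma\delta$ and $\sigma>1/2$, the second bound in \eqref{eq:count} gives
\[
\norm{\Phi^\near_{b_N}(y)-\Phi^\near_{b_N}(x)}_{L^2([0,t])}\lesssim\norm{\nabla b_N}_{L^\infty}\int_0^\theta h^\sigma\delta\dd h\lesssim N^{-\kappa/2}\norm b\,\delta .
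\]

\medskip\noindent\emph{Step 2: The far part for $N\delta>1$.}
By (S1) and \eqref{eq:pair} with $g=\chi$,
\[
\norm{\one_{[0,t]}\Phi^\far_{b_N}(x)}_{-a}\lesssim\norm{k_{b_N}(x)}_{-a,-a}\le N^{-1-\kappa/4}\,\Xi(x)\le N^{-\kappa/4}\,\Xi(x)\,\delta .
\]
The same holds for $y$.

\medskip\noindent\emph{Step 3: The far part for $N\delta\le1$.}
By Taylor's formula and the binomial theorem, for $r\le t$,
\[
\Phi^\far_{b_N}(y)_r-\Phi^\far_{b_N}(x)_r=\sum_{j\ne0}\frac1{j!}\sum_{i\le j}\binom ji Z_r^{j-i}\int k_{\partial^jb_N}(x)(r,s)\,(-Z_s)^i\dd s ,
\]
and the series converges uniformly. We estimate the integral by \eqref{eq:pair}, taking $g=\chi$ if $i=0$. We then multiply by $Z^{j-i}$ and $\one_{[0,t]}$, using (S2) and (S1). The resulting bound in $\HH^{-a}$ is a constant times
\[
\sum_{j\ne0}\frac{(2C_1\delta)^{|j|}}{j!}\norm{k_{\partial^jb_N}(x)}_{-a,-a}
\le N\delta\sum_{j\ne0}\frac{(2C_1/N)^{|j|}}{j!}\norm{k_{\partial^jb_N}(x)}_{-a,-a}
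\le N^{-\kappa/4}\,\Xi(x)\,\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
For $r\le t$, let $z^r=\one_{[0,r]}z$ and $n(r)=\norm{z^r}_{-a'}<\infty$. Write $A=\Xi(x)+\Xi(y)$. Lemma \ref{lem:lip} on $[0,r]$ gives
\begin{equation}\label{eq:gron}
\norm{z^r}_{-a}\lesssim A\,n(r)+\norm e_{-a}.
\end{equation}
If $r\le r'\le\min\{r+\ell,t\}$, then by (S3)
\[
n(r')\le n(r)+C\ell^\eps\norm{z^{r'}}_{-a}\le n(r)+C'\ell^\eps\big(A\,n(r')+\norm e_{-a}\big).
\]
Choose $\ell$ with $C'\ell^\eps A=1/2$. Then $n(r')\le2n(r)+\norm e_{-a}$. Starting from $n(0)=0$, we reach $t$ in $O(A^{1/\eps})$ steps. The claim now follows from \eqref{eq:gron} and (S2).
\end{proof}

\section{Strong solutions}\label{sec:strong}

\begin{thm}\label{thm:main}
Let $b$ be admissible and let $B$ be an $(\cF_t)$-fBm. There are stopping times $\zeta_R\uparrow\zeta^*$, $R\in\mathbb N$, with values in $(0,T]\cup\{\infty\}$, and a process $X=B+\cK v$ on $[0,T]\cap[0,\zeta^*)$. Both refer to the completed filtration of $B$, and the following holds.
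\begin{itemize}
\item[(i)] $X$ is a finite energy solution of \eqref{eq:main} on each $[0,\zeta_R\wedge T]$, and $\zeta_R$ is the first time at which its energy reaches $R$.
\item[(ii)] If $Y$ is any finite energy solution on $[0,\zeta]$ driven by $B$, then a.s.\ $\zeta<\zeta^*$ and $Y=X$ on $[0,\zeta]$.
\item[(iii)] The law of $X$ restricted to $\{\zeta^*=\infty\}$ is equivalent to $\bP$.
\item[(iv)] Let $b^n$ be bounded Lipschitz kernels, admissible for the same exponents, with $\norm{b^n-b}_{\alpha,p}\to0$. Let $X^n=B+\cK v^n$ be the corresponding classical solutions. Then for every $R$,
\[
\sup_{t\le\zeta_R\wedge T}|X^n_t-X_t|=O_\PP\big(\norm{b^n-b}_{\alpha,p}\big),\qquad\int_0^{\zeta_R\wedge T}|v^n-v|^2\to0\ \text{ in probability}.
\]
\end{itemize}
\end{thm}

\begin{rem}\label{rem:moll}
Mollifications of $b$ by an even Schwartz function of unit mass, as well as the truncations $b_{\le n}$, converge to $b$ in $\norm\cdot_{\alpha',p}$ for every $\alpha'<\alpha$. Admissibility survives a small decrease of $\alpha$, so (iv) applies to them. The solution is therefore independent of the regularization. In (iv), $X^n-B$ is indeed a Cameron--Martin path by \eqref{eq:CM}, since its derivative is H\"older continuous of every order less than $H$.
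\end{rem}

\begin{proof}
\emph{Step 1: Uniqueness.}
Let $Y$ be a finite energy solution on $[0,\zeta]$. The law of $\bar Y$ is absolutely continuous with respect to $\bP$, so $\bar Y\in\cX_b$ a.s. The second condition of Definition \ref{def:sol} then says that $\bar Y-F_b(\bar Y)=B$ on $[0,\zeta]$. By Lemma \ref{lem:stab}, two solutions driven by the same $B$ agree on the intersection of their intervals. By causality of $\cK$, so do their energies.

\medskip\noindent\emph{Step 2: A stopped weak solution.}
We work on $(\cX,\bP)$ with the completed canonical filtration and its Brownian motion $W$. For $x\in\cX_b$, let $w(x)=\cK^{-1}F_b(x)$, which lies in $L^2$ by \eqref{eq:CM}. Both $F_b$ and $\cK^{-1}$ are causal, so $w$ has a progressive version. With $\inf\emptyset=\infty$, define
\[
\varrho_R(x)=\inf\Big\{t\le T:\int_0^t|w(x)|^2\ge R\Big\},\qquad w^R=w\one_{[0,\varrho_R]},\qquad\Psi_R(x)=x-\cK w^R(x).
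\]
Let $\bQ_R$ have density $\exp(\int_0^Tw^R\cdot\mathrm dW-\frac12\int_0^T|w^R|^2)$ with respect to $\bP$. It is a probability measure equivalent to $\bP$, and its density has $L^2(\bP)$ norm at most $e^{R/2}$. By Girsanov's theorem, $\Psi_R$ is an fBm under $\bQ_R$. Moreover $x=\Psi_R(x)+F_b(x)$ on $[0,\varrho_R\wedge T]$.

\medskip\noindent\emph{Step 3: The solution is strong.}
Let $x,y\in\cX_b$ with $\Psi_R(x)=\Psi_R(y)$ on $[0,t]$, and let $\varrho=\min\{\varrho_R(x),\varrho_R(y),t\}$. Lemma \ref{lem:stab} gives $x=y$ on $[0,\varrho]$, and hence $w(x)=w(y)$ there. If $\varrho<t$, both paths are thus stopped at $\varrho$, so that $w^R(x)=w^R(y)$. In either case $x=y$ on $[0,t]$.

Now sample two paths of law $\bQ_R$, conditionally independently given $\Psi_R|_{[0,t]}$. They agree on $[0,t]$. Hence $x|_{[0,t]}$ is a.s.\ a Borel function of $\Psi_R(x)|_{[0,t]}$. We obtain a Borel map $\Gamma_R$, adapted up to null sets, with $\Gamma_R\circ\Psi_R=\mathrm{id}$ a.s.

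Put $X^R=\Gamma_R(B)$ and $\zeta_R=\varrho_R(X^R)>0$. The pair $(X^R,B)$ has the law of $(x,\Psi_R(x))$ under $\bQ_R$. So $X^R$ is a finite energy solution on $[0,\zeta_R\wedge T]$, adapted to $B$. By Step 1, the $\zeta_R$ increase and the $X^R$ patch together to a process $X$, which proves (i). In (ii), Step 1 shows that $\zeta_R>\zeta$ as soon as $R$ exceeds the energy of $Y$ at time $\zeta$. Finally, $\varrho_R=\infty$ for large $R$, $\bP$-a.s. Monotone convergence shows that the measure in (iii) has the positive density $\exp(\int_0^Tw\cdot\mathrm dW-\frac12\int_0^T|w|^2)$.

\medskip\noindent\emph{Step 4: Approximation.}
Apply Steps 2 and 3 to $b^n$ at level $R+1$. This gives a process $Y^n$ and a stopping time $\zeta^n$. By uniqueness for Lipschitz kernels, $Y^n=X^n$ on $[0,\zeta^n\wedge T]$. The law of $Y^n$ has a density bounded in $L^2(\bP)$, uniformly in $n$. Hence the variables $\Xi(Y^n)$ are tight. By \eqref{eq:energy} applied to $b^n-b$, the error $e_n:=\Phi_{b^n-b}(Y^n)$ satisfies $\EE\norm{e_n}_\nu\lesssim_R\norm{b^n-b}$.

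Let $t_n=\min\{\zeta_R,\zeta^n,T\}$ and
\[
z_n=\one_{[0,t_n]}\big(\Phi_b(Y^n)-\Phi_b(X^R)+e_n\big).
\]
Then $X^n-X=\int_0^\cdot z_n$ on $[0,t_n]$. By Lemma \ref{lem:stab}, both $\sup_{[0,t_n]}|X^n-X|$ and $\norm{z_n}_{-a}$ are $O_\PP(\norm{b^n-b})$. The norms $\norm{z_n}_\nu$ are tight by (S1). Interpolation gives $\norm{z_n}_{H-1/2}\to0$ in probability, so by \eqref{eq:CM}
\[
\norm{v^n-v}_{L^2([0,t_n])}\to0\quad\text{in probability}.
\]
On the event $\{t_n<\zeta_R\wedge T\}$, this norm is at least $\sqrt{R+1}-\sqrt R$. The probability of that event thus tends to zero, and (iv) follows.
\end{proof}

\section{Non-explosion and optimality of the threshold}\label{sec:global}

\noindent Both results of this section use a sub-Gaussian bound, obtained by the martingale argument of \cite{CG}. Write $\norm g_{\psi_2}=\inf\{\lambda>0:\EE e^{|g|^2/\lambda^2}\le2\}$.

\begin{lem}\label{lem:subg}
If $f$ is bounded with spectrum in $\cA_N$, then $I=\int_0^rf(B_s)\dd s$ satisfies
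\[
\norm I_{\psi_2}\lesssim(\tau(r+\tau))^{1/2}\norm f_{L^\infty}.
\]
The same bound holds for $\Phi_f(B)_r$.
\end{lem}

\begin{proof}
By \eqref{eq:heat}, $|\EE[\int_t^rf(B_s)\dd s\,|\,\cP_t]|\lesssim\tau\norm f_{L^\infty}$ for all $t\le r$. So the martingale $\EE[I\,|\,\cP_{m\tau\wedge r}]$ has initial value and increments of size $O(\tau\norm f_{L^\infty})$. It reaches $I$ after at most $r/\tau+1$ steps, and the Azuma--Hoeffding inequality applies. By time reversal, $\Phi_f(B)_r$ has the same law as $I$.
\end{proof}

\subsection{Global solutions}

\begin{thm}\label{thm:global}
Let $b\in\cC^\alpha$ with $\alpha>\max\{1-\frac1H,-\frac1{2H}\}$. Then $\zeta^*=\infty$ a.s. Thus \eqref{eq:main} has a unique strong solution of finite energy on every interval $[0,T]$, and its law is equivalent to that of $B$.
\end{thm}

\begin{proof}
We may assume that $\alpha<0$. Constants may depend on $b$ but not on $n$. Let $X^n=B+\cK v^n$ be the classical solution for $b_{\le n}$, and let $u=\Phi_{b_{\le n}}(X^n)$. The expected energy $\cE=\EE\int_0^T|v^n|^2$ is finite by \eqref{eq:CM}, since $u$ is bounded and $|u_t-u_r|\le C_n(|t-r|+|B_t-B_r|)$. It suffices to bound $\cE$ uniformly in $n$. Indeed, Theorem \ref{thm:main}(iv) and Markov's inequality then give $\PP(\zeta_R\le T)\lesssim1/R$.

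\medskip\noindent\emph{Step 1: Moments under the law of $X^n$.}
Let
\[
a_N(r)=\sum_{j\in\mathbb N_0^d}\frac{N^{-|j|}}{j!}\big|\Phi_{\partial^jb_N}(X^n)_r\big|\lesssim N^{-\alpha}.
\]
By Lemma \ref{lem:subg}, the same functional evaluated at $B$ has $\psi_2$ norm $\lesssim N^{-\alpha}\tau^{1/2}$. The law of $X^n$ has relative entropy at most $\cE/2$. The entropy inequality therefore gives $\EE a_N(r)^2\lesssim N^{-2\alpha}\tau(1+\cE)$.

Put $M=(1+\cE)^H$. Interpolating with the deterministic bound, we get for $q\ge2$
\[
\norm{a_N(r)}_{L^q(\PP)}\lesssim N^{-\alpha}\min\{1,M/N\}^{1/(qH)}.
\]
Summing over dyadic $N$,
\begin{equation}\label{eq:sum}
\sum_NN^\lambda\norm{a_N(r)}_{L^q(\PP)}\lesssim M^{\lambda-\alpha}\qquad\text{if }\lambda\ge0\text{ and }\lambda-\alpha<\frac1{qH}.
\end{equation}
Since $|u_r|\le\sum_Na_N(r)$, this gives $\norm{u_r}_{L^2(\PP)}\lesssim M^{-\alpha}$. If $H\le1/2$, then \eqref{eq:CM} yields $\cE\lesssim(1+\cE)^{-2H\alpha}$. As $-2H\alpha<1$, we are done in this case.

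\medskip\noindent\emph{Step 2: The case $H>1/2$.}
Choose $\gamma$ with $H-\frac12<\gamma<\frac12+H\alpha$, which is possible by \eqref{eq:new}. Let $h=t-r>0$, and write
\[
\Delta=X^n_t-X^n_r=\Delta B+\Delta\phi,\qquad\Delta\phi=\int_r^tu .
\]
By \eqref{eq:sum} with $\lambda=0$ and $q_0=1/(1-H)$, we have $\norm{\Delta\phi}_{L^{q_0}(\PP)}\lesssim hM^{-\alpha}$.

The increment of $\Phi_{b_N}(X^n)$ over $[r,t]$ is always at most $a_N(r)+a_N(t)$. If $N|\Delta|\le1$, Taylor's formula also bounds it by $CN^{-\alpha}h+a_N(r)N|\Delta|$. In all cases it is at most
\[
CN^{-\alpha}h\,\one_{\{h<\tau\}}+\big(a_N(r)+a_N(t)\big)\Big((N|\Delta B|)^{\gamma/H}+(h/\tau)^\gamma+(N|\Delta\phi|)^\gamma\Big).
\]
We sum over $N$ in $L^2(\PP)$. The first term gives $O(h^{1+H\alpha})=O(h^\gamma)$. For the terms with $\Delta B$ and $h/\tau$, we use H\"older's inequality and \eqref{eq:sum} with $\lambda=\gamma/H$ and $q>2$ close to $2$. They give $O(M^{\gamma/H-\alpha}h^\gamma)$.

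For the last term we take $\frac1q=\frac12-\frac\gamma{q_0}$ and $\lambda=\gamma$. Here $\frac1{qH}-\gamma=\frac1H(\frac12-\gamma)>-\alpha$, so \eqref{eq:sum} applies. Since $1-\alpha<1/H$, this term gives
\[
M^{\gamma-\alpha}(hM^{-\alpha})^\gamma\le M^{\gamma/H-\alpha}h^\gamma .
\]
Altogether $\norm{u_t-u_r}_{L^2(\PP)}\lesssim M^{\gamma/H-\alpha}h^\gamma$. As $\gamma>H-\frac12$, the estimates \eqref{eq:diff} and \eqref{eq:CM} give $\cE\lesssim(1+\cE)^{2(\gamma-H\alpha)}$. The exponent is less than one.
\end{proof}

\subsection{Kernels below the threshold}

\begin{thm}\label{thm:sharp}
For every $\alpha<1-1/H$ there is $b\in\cC^\alpha$ with the following property. If \eqref{eq:main} has a finite energy solution on $[0,\zeta]$, then $\zeta=0$ a.s.
\end{thm}

\begin{proof}
We may assume that $\alpha>-1/H$. For a path $g$, let
\[
D_mg=g_{(2m+2)\tau}-2g_{(2m+1)\tau}+g_{2m\tau},\qquad\pi_{N,t}(g)^2=\tau^{-2H}\sum_{m\ge0:\,(2m+2)\tau\le t}|D_mg|^2 .
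\]
The covariances of the variables $\tau^{-H}D_mB$ are $O((1+|m-m'|)^{2H-4})$, so they form a bounded operator on $\ell^2$. Componentwise, $D_m\cK v=\EE[D_mB\int v\dd W]$ for deterministic $v$. Bessel's inequality therefore gives
\begin{equation}\label{eq:bessel}
\pi_{N,t}(\cK v)\lesssim\norm v_{L^2}\qquad\text{uniformly in $N$ and $t$}.
\end{equation}

\medskip\noindent\emph{Step 1: A single frequency.}
Let $f(x)=e^{iNx^1}$, $A_t=\int_0^tf(B_s)\dd s$ and $G^N=F_f(B)=\int_0^\cdot f(B_r)\overline{A_r}\dd r$. The near part of $G^N$ is $O(\theta)$. Its far part is controlled by Lemma \ref{lem:dec}(i) with $p=\infty$, together with \eqref{eq:pair} and (S2). So $\EE\sup|G^N|\lesssim N^{(6\eps-1)/H}$ for every small $\eps$, and
\begin{equation}\label{eq:small}
N^{-\alpha}\,\EE\sup|G^N|\to0 .
\end{equation}

On the other hand, $D_mG^N=\overline{A_{2m\tau}}\,D_mA+O(\tau^2)$. By scaling, $|D_mA|/\tau$ has the law of $|\int_1^2e^{iB^1_s}\dd s-\int_0^1e^{iB^1_s}\dd s|$. This law has no atom at zero. Indeed, the path $s\mapsto s$ is a Cameron--Martin path, so $B^1_s=\xi s+B'_s$ with a non-degenerate Gaussian variable $\xi$ independent of $B'$. Given $B'$, the expression inside the modulus is the Fourier transform, at $-\xi$, of a non-zero function with compact support. It thus has only countably many zeros.

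For $r\ge\tau$, we have $\EE|A_r|^2=\int_0^r\int_0^re^{-N^2|s-s'|^{2H}/2}\dd s\dd s'\asymp r\tau$, and $\EE|A_r|^4\lesssim(r\tau)^2$ by Lemma \ref{lem:subg}. The Paley--Zygmund inequality gives $\PP(|A_r|^2\ge cr\tau)\ge c$. Choose $\eta>0$ with $\PP(|D_mA|\le\eta\tau)\le c/2$. It follows that $\EE|A_{2m\tau}D_mA|^2\gtrsim m\tau^4$.

Hence the sum $S$ of $|A_{2m\tau}D_mA|^2$ over $(2m+2)\tau\le t$ satisfies $\EE S\gtrsim t^2\tau^2$ and $(\EE S^2)^{1/2}\lesssim t^2\tau^2$, once $\tau\le t/10$. We apply Paley--Zygmund again, and note that the errors $O(\tau^2)$ have squares summing to $O(t\tau^3)$. We obtain $c_0>0$, independent of $t$, with the following property. For all large $N$, at least one $g\in\{\mathrm{Re}\,G^N,\mathrm{Im}\,G^N\}$ satisfies
\begin{equation}\label{eq:large}
\PP\Big(\pi_{N,t}(N^{-\alpha}g)\ge c_0\,t\,N^{1-1/H-\alpha}\Big)\ge c_0 .
\end{equation}

\medskip\noindent\emph{Step 2: A lacunary kernel.}
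We take $b=\sum_kb_{N_k}$, where $b_{N_k}$ is $N_k^{-\alpha}\cos(N_kx^1)$ or $N_k^{-\alpha}\sin(N_kx^1)$ times the first unit vector. These are the Littlewood--Paley blocks of $b$, so $b\in\cC^\alpha$. Write $F^k=F_{b_{N_k}}(B)$ and $\pi_k=\pi_{N_k,T/k}$. Each $F^k$ is a Cameron--Martin path.

Suppose that the first $k-1$ terms have been chosen. By \eqref{eq:bessel} there is $K_k\ge k$ such that, whatever $N_k$ is,
\[
\PP\Big(\pi_k\Big(\sum_{l<k}F^l\Big)>K_k\Big)\le2^{-k}.
\]
By \eqref{eq:large} and \eqref{eq:small}, we can then choose the $k$-th term so that $E_k=\{\pi_k(F^k)\ge3K_k\}$ has probability at least $c_0$, and
\[
\EE\sup|F^k|+\max_{l<k}\EE\,\pi_l(F^k)\le4^{-k}.
\]
Here we used that each $\pi_l$ is bounded by a multiple of the supremum norm.

The series $F=\sum_kF^k$ converges uniformly a.s. By the Borel--Cantelli lemma, $\pi_k(F-F^k)\le K_k+1$ for all large $k$. The event $\limsup_kE_k$ has probability at least $c_0$, and it belongs to $\cP_t$ for every $t>0$. Blumenthal's law for $W$ shows that it has probability one. Thus $\limsup_k\pi_k(F)=\infty$ a.s.

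If $X$ is a finite energy solution on $[0,\zeta]$, the same holds with $\bar X$ in place of $B$, by absolute continuity. But the limit of $F_{b_{\le n}}(\bar X)$ agrees on $[0,\zeta]$ with the Cameron--Martin path $\bar X-B$. On $\{\zeta>0\}$ this contradicts \eqref{eq:bessel}.
\end{proof}

\section{Applications to self-repelling polymers}\label{sec:appl}

\noindent For the standard singular kernels, the best choice of exponent is $p=2$.

\begin{cor}\label{cor:ex}
The conclusions of Theorem \ref{thm:main} hold in each of the following cases, for any real coupling constant $g$.
\begin{itemize}
\item[(a)] \emph{Dirac potential.} Here $b=-g\nabla\delta$ and $H<\min\{\frac2{d+4},\frac3{2d+4}\}$. The solution is global if $H<\frac1{2d+2}$.
\item[(b)] \emph{Measure kernels.} Here $b$ is a finite $\RR^d$-valued measure and $H<\min\{\frac2{d+2},\frac1d\}$. The solution is global if $H<\frac1{2d}$.
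\item[(c)] \emph{Riesz forces.} Here $b(x)=g\,x|x|^{-s-1}$ with $0<s<\min\{d,\ \frac d2+\frac1H-1,\ \frac3{2H}-1\}$. The solution is global if in addition $s<\min\{\frac1H-1,\frac1{2H}\}$.
\end{itemize}
\end{cor}

\begin{proof}
In each case $b_1$ is bounded and $\norm{b_N}_{L^2}\lesssim N^{s-d/2}$ for $N\ge2$, where $s=d+1$ in (a) and $s=d$ in (b). So we may take $p=2$, $\alpha=d/2-s$ and $\beta=-s$. The stated conditions imply \eqref{eq:cond}. The kernels in (a) and (c) are odd, and in (b) we have $\beta>-1/H$. Finally $b\in\cC^{-s}$ by Bernstein's inequality, so Theorem \ref{thm:global} gives the global statements.
\end{proof}

\begin{rem}
For $d=1$ and $b=g\delta$, the drift in (b) is $g$ times the local time at the current position. This is the fractional version of the linear model of \cite{NRW}, and it is covered for all $H<2/3$.
\end{rem}

\section{Further perspectives and concluding remarks}

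On the H\"older--Besov scale, we have determined up to the endpoint when \eqref{eq:main} is well posed in the class of finite energy solutions. For $H\ge1/2$ the result is global in time. Several questions remain.

For $H<1/2$ and $1-1/H<\alpha\le-1/(2H)$, and for part of the range in Corollary \ref{cor:ex}, we have not excluded explosion. Theorem \ref{thm:main}(iii) only shows that the solution survives until time $T$ with positive probability. Our arguments do not distinguish attraction from repulsion. For the repulsive Dirac potential we expect global existence in the whole range of Corollary \ref{cor:ex}(a), but a proof would have to use the sign.

Theorem \ref{thm:sharp} concerns finite energy solutions and the first condition in \eqref{eq:cond}. We have not shown that the second condition is optimal, and the theorem does not rule out solutions of infinite energy. By scaling, the drift is of lower order than the noise as long as $\beta>1-2/H$, which leaves room for such solutions. The Brownian polymer of \cite{GiGr} lies in this gap. Lemma \ref{lem:stab} is deterministic, so extending our results there would require bounds of the type \eqref{eq:kernel} for paths whose law is singular with respect to $\bP$.

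\end{document}
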